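\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\inprod}{\mathbin{\lrcorner}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}

\title{\bf Poisson brackets with boundary terms.\\
A short proof of Soloviev's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A short proof is given of Soloviev's theorem that a field theory bracket with
boundary terms obeys the Jacobi identity exactly when its bivector has zero
Schouten--Nijenhuis bracket with itself. Derivatives of the characteristic
function of the domain are written as monomials in a parameter $\lambda$. One
rule of integration by parts, in which $D$ has the adjoint $-D-\lambda$, then
replaces the calculus of operator traces, and the double bracket is computed
as in mechanics. The converse implication is proved with three explicit test
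functionals. The dimension of space, the number of fields, the order of the
operator, its boundary terms and its dependence on the fields are arbitrary.
\end{abstract}

\section{Introduction}

Soloviev \cite{s1} (cited below as I) added surface terms to the Poisson
brackets of field theory in order to have the Jacobi identity without boundary
conditions. In the sequel \cite{s2} (cited as II) he placed these brackets in
a variational calculus graded by divergences and gave a general criterion: the
bracket defined by a bivector $\Psi$ obeys the Jacobi identity if and only if
$[\Psi,\Psi]_{SN}=0$ (Theorem 6.1 and Section 7 of II). Our aim is a simpler
proof of this criterion in the same generality.

In II the double bracket is written as a trace of a product of differential
operators, each acting on the other factors by its own rule. The terms that
have to cancel are sums with four binomial coefficients, and a further
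binomial computation (Statement 5.3 of II) identifies the remainder. We know
of two later approaches. Bering \cite{b1,b2} uses Fourier transforms of
generating series and a hypergeometric identity. He obtains a family of
brackets containing Soloviev's, for constant ultralocal structure matrices.
Getzler \cite{g}, in one space dimension, lifts the Schouten bracket to a
graded Lie bracket on densities, to which other brackets can be reduced. Its
graded Jacobi identity again rests on a long calculation with binomial sums.

The proof below needs no binomial identities, no properties of higher Eulerian
operators and no Jacobi identity for the Schouten--Nijenhuis bracket. We
regard the product rule $\theta^{(I)}\theta^{(J)}=\theta^{(I+J)}$ of I as
multiplication of monomials $\lambda^I\lambda^J$, and carry $\lambda$ through
the calculation as a scalar. All traces can then be removed before the second
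bracket is taken, and the double bracket has only three terms.

Several ingredients are known. Cancellation by the symmetry of the second
variation is the classical argument of the theory without boundary
\cite{gd,olv}, and it also underlies the proof in II. The full variational
derivative, its use in the bracket and the graded adjoint are due to Soloviev
\cite{s1,s2,s3}. Generating series for the higher Eulerian operators occur in
\cite{b1}, and the shift $D\to D+\lambda$ is familiar from Poisson vertex
algebras \cite{bdk}. What we add is the observation that in this notation the
classical argument applies directly to the graded brackets.

We also prove a step left implicit in II: a trivector which vanishes on all
differentials is zero. Without boundary, statements of this kind are known as
the substitution principle \cite{olv,kis}. Here an argument is needed, since
the densities of I do not depend explicitly on $x$, and the corresponding
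statement for graded 1-vectors is false (Example 6.2).

Only definitions are taken from I and II. They are recalled in Sections 2
and 3. The theorem is stated in Section 4 and proved in Section 5, and
Section 6 gives two examples. The sign $\sum$ means a finite sum over repeated
indices, a dot means contraction of field indices, and c.p.\ stands for cyclic
permutations.

\section{Local functionals and evolutionary vector fields}

Let $\Omega\subset\mathbb R^n$ be a compact domain of positive volume with
characteristic function $\theta$. Let $\V$ be the algebra of smooth functions
of finitely many variables $\phi_A^{(K)}=D_K\phi_A$, where $K$ is a
multi-index and $D_K$ is a total derivative. The graded densities of II are
finite sums $\sum\theta^{(J)}f^{\langle J\rangle}$ with
$f^{\langle J\rangle}\in\V$, multiplied according to
$\theta^{(I)}\theta^{(J)}=\theta^{(I+J)}$. We write them as polynomials
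\[
f=\sum\lambda^Jf^{\langle J\rangle}\in\V[\lambda],\qquad
\lambda=(\lambda_1,\dots,\lambda_n).
\]
The operator $D_i$ acts on the coefficients only. The total derivative that
acts on the $\theta$-factors as well is
\[
\nabla_i=D_i+\lambda_i .
\]
The operators $D_i$, $\lambda_j$, $\nabla_k$ commute with one another.

A {\it local functional} $F=\int f$ is the class of $f$ modulo the {\it formal
divergences} $\sum\nabla_iv_i$. Its {\it canonical density} is
$f^\circ=\sum(-D)_Jf^{\langle J\rangle}\in\V$, and its value on a field is
$\int_\Omega f^\circ d^nx$. From $\int\lambda_iv=-\int D_iv$ we get
$\int f=\int f^\circ$, and clearly $(\nabla_iv)^\circ=0$. Thus
\begin{equation}
\int f=0\quad\Longleftrightarrow\quad f^\circ=0. \label{zero}
\end{equation}
Since $\nabla_i(vw)=(\nabla_iv)w+vD_iw$, integration by parts takes the form
\begin{equation}
\int v\,D_Kw=\int\bigl((-\nabla)_Kv\bigr)\,w. \label{parts}
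\end{equation}

The {\it evolutionary vector field} with characteristic $q_A\in\V[\lambda]$ is
the derivation
\[
X_q=\sum D_Kq_A\,\frac{\partial}{\partial\phi_A^{(K)}}.
\]
It commutes with $\lambda_i$, and also with $D_i$, as one sees on the
variables $\phi_A^{(K)}$. So it commutes with $\nabla_i$ and acts on
functionals. By (\ref{parts}),
\begin{equation}
X_qF=\int q\cdot\E f,\qquad
\E_Af=\sum(-\nabla)_K\frac{\partial f}{\partial\phi_A^{(K)}}. \label{grad}
\end{equation}
Here $\E f$ is the {\it full variational derivative} of I. It depends only on
$F$: the commutator of $\partial/\partial\phi_A^{(K)}$ with $\nabla_i$ is
$\partial/\partial\phi_A^{(K-e_i)}$ (zero if $k_i=0$), so the sum for
$\E_A\nabla_iv$ telescopes to zero.

\medskip\noindent
{\bf Statement 2.1} {\it The functional $\int p\cdot X_q(\E f)$ is symmetric
in $p$ and $q$.}

\medskip\noindent
{\it Proof.} Move $X_q$ through $(-\nabla)_K$ and apply (\ref{parts}). The
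result is
\[
\sum\int\frac{\partial^2f}{\partial\phi_A^{(K)}\partial\phi_B^{(L)}}\,
D_Kp_A\,D_Lq_B. \qquad\square
\]

\section{Multi-vectors and the interior product}

Adjoin to $\V[\lambda]$ anticommuting variables $\xi_A^{(L)}=D_L\xi_A$, where
$\xi_A$ stands for $\delta/\delta\phi_A$. An {\it $m$-vector} $\Psi=\int\psi$
is the class, modulo formal divergences, of an element $\psi$ of degree $m$ in
these variables. Formulas (\ref{zero}) and (\ref{parts}) hold as before.
Derivatives with respect to $\xi_A^{(L)}$ are taken from the left.

A {\it 1-form} is an expression
$\alpha=\sum\int\alpha_{AK}\,\delta\phi_A^{(K)}$, again modulo formal
divergences. The {\it differential} $\dd F$ has the coefficients
$\alpha_{AK}=\partial f/\partial\phi_A^{(K)}$. The differential of a bivector
is defined in the same way, so we allow the $\alpha_{AK}$ to have any even
degree in $\xi$. The {\it interior product} is defined in Section 5 of II by
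the trace formula
\begin{equation}
\alpha\inprod\Psi=\sum\int D_L\alpha_{AK}\;
D_K\frac{\partial\psi}{\partial\xi_A^{(L)}}, \label{trace}
\end{equation}
and $\Psi(\alpha_1,\dots,\alpha_m)=
\alpha_m\inprod\dots\inprod\alpha_1\inprod\Psi$. The
{\it Schouten--Nijenhuis bracket} of a bivector with itself is
\begin{equation}
[\Psi,\Psi]_{SN}=2\,\dd\Psi\inprod\Psi. \label{sn}
\end{equation}

\medskip\noindent
{\bf Statement 3.1} {\it Put $a_A=\sum(-\nabla)_K\alpha_{AK}$ and
$s_A=\sum(-\nabla)_L\,\partial\psi/\partial\xi_A^{(L)}$. Then}
\begin{equation}
\alpha\inprod\Psi=\sum\int D_La_A\,\frac{\partial\psi}{\partial\xi_A^{(L)}}
=\sum\int\alpha_{AK}\,D_Ks_A. \label{subst}
\end{equation}

\noindent
{\it Proof.} Apply (\ref{parts}) in (\ref{trace}), to $D_K$ for the first
expression and to $D_L$ for the second. $\square$

\medskip
Both $a$ and $s$ vanish on formal divergences, by the same telescoping as for
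$\E$, so the choice of representatives is immaterial. For $\alpha=\dd F$ we
have $a=\E f$. Repeated use of the first expression in (\ref{subst}) therefore
gives the following.

\medskip\noindent
{\bf Statement 3.2} {\it The value $\Psi(\dd F_1,\dots,\dd F_m)$ is obtained
by substituting $\E f_1,\dots,\E f_m$ for the $m$ factors $\xi$ in all possible
orders and adding the results with the signs of the permutations.}

\section{Graded operators and Poisson brackets}

A {\it graded operator} and its {\it adjoint} are
\[
\hat I_{AB}=\sum I^N_{AB}D_N,\qquad
\hat I^*_{AB}=\sum(-\nabla)_N\circ I^N_{BA},\qquad I^N_{AB}\in\V[\lambda].
\]
When multiplied out, the second formula is Eq.~(4.1) of II. By (\ref{parts})
we have $\int a\cdot\hat Ib=\int b\cdot\hat I^*a$. The same rule brings any
bivector to the form
\begin{equation}
\Psi=\frac12\sum\int\xi_A\wedge\hat I_{AB}\xi_B,\qquad \hat I^*=-\hat I,
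\label{biv}
\end{equation}
since the self-adjoint part of an operator contributes nothing to this
integral. The {\it bracket} of two local functionals is
$\{F,G\}=\Psi(\dd F,\dd G)$. Statement 3.2 and (\ref{grad}) give
\begin{equation}
\{F,G\}=\int\E f\cdot\hat I\E g=X_{\hat I\E g}F. \label{bracket}
\end{equation}
This is a local functional, bilinear and antisymmetric in $F$ and $G$. Of the
requirements on a Poisson bracket (Definition 2.3 of I), only the Jacobi
identity remains.

\medskip\noindent
{\bf Theorem 4.1} (Soloviev) {\it For every bivector $\Psi$ and all local
functionals $F$, $G$, $H$,
\begin{equation}
\{\{F,G\},H\}+{\rm c.p.}=\frac12\,[\Psi,\Psi]_{SN}(\dd F,\dd G,\dd H).
\label{main}
\end{equation}
The bracket obeys the Jacobi identity if and only if $[\Psi,\Psi]_{SN}=0$.}

\medskip
At the end of Section 7 of II this identity is printed with the factor $-1$.
Definitions (\ref{trace}) and (\ref{sn}) lead to $1/2$. The criterion is not
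affected.

\section{Proof of the criterion}

Put $a=\E f$, $b=\E g$, $c=\E h$ and $p=\hat Ia$, $q=\hat Ib$, $r=\hat Ic$.
Let $\hat I'(r)=[X_r,\hat I]$ be the operator with the coefficients
$X_rI^N_{AB}$. By (\ref{bracket}), the Leibniz rule and $\hat I^*=-\hat I$,
\[
\{\{F,G\},H\}=X_r\int a\cdot\hat Ib
=\int a\cdot\hat I'(r)b+\int q\cdot X_ra-\int p\cdot X_rb.
\]
A cyclic permutation turns the second term into $\int r\cdot X_pb$, which
cancels the third by Statement 2.1. Hence
\begin{equation}
\{\{F,G\},H\}+{\rm c.p.}=\int a\cdot\hat I'(\hat Ic)\,b+{\rm c.p.}
\label{jac}
\end{equation}

For the bivector (\ref{biv}) we have
$s=\frac12(\hat I-\hat I^*)\xi=\hat I\xi$. So the second expression in
(\ref{subst}) gives
\begin{equation}
[\Psi,\Psi]_{SN}=\sum\int\frac{\partial I^N_{AB}}{\partial\phi_C^{(K)}}\;
\xi_A\wedge D_N\xi_B\wedge D_K(\hat I\xi)_C. \label{square}
\end{equation}
By Statement 3.2, the value of this trivector on $\dd F,\dd G,\dd H$ is the
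alternating sum of $\int a\cdot\hat I'(\hat Ic)b$ over the six permutations of
$a,b,c$. As $X_r$ commutes with $\nabla$, we have
$\hat I'(r)^*=[X_r,\hat I^*]=-\hat I'(r)$. The six terms are therefore equal
in pairs, and their sum is twice (\ref{jac}). This proves (\ref{main}), and
with it the Jacobi identity when $[\Psi,\Psi]_{SN}=0$.

The converse follows from (\ref{main}) and the next Statement.

\medskip\noindent
{\bf Statement 5.1} {\it For every trivector $T\ne0$ there are local
functionals $F,G,H$ with $T(\dd F,\dd G,\dd H)\ne0$.}

\medskip\noindent
{\it Proof.} Represent $T$ by its canonical density. Statement 3.2 gives
\[
T(\dd F,\dd G,\dd H)=\int w,\qquad
w=\sum T^{LMN}_{ABC}\,D_La_A\,D_Mb_B\,D_Nc_C,
\]
where the $T^{LMN}_{ABC}\in\V$ are the antisymmetrized coefficients of that
density, and are not all zero. By (\ref{zero}) it is enough to make $w^\circ$
nonzero on one field at one point.

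Fix a nonzero coefficient with the largest value $\ell$ of $|L|+|M|+|N|$. From
now on $A,B,C$ are its lower indices. Take $k\ge1$ such that it depends only
on derivatives of order less than $k$, and choose a polynomial field of degree
less than $k$ on which it is nonzero at $x=0$. Add
$\sum_ix_i^{k+1}/(k+1)!$ to the first component of the field, which does not
change that value. On the resulting field $\bar\phi$ the variables
$y_i=D_i^k\phi_1$ are equal to $x_i$, and $D_1^{k+2}\bar\phi=0$.

For $\mu\in\mathbb R^n$ put
\[
f=e^{\mu y}\,D_1^{k+2}\phi_A,\qquad \mu y=\sum\mu_iy_i.
\]
On $\bar\phi$ the partial derivative of $f$ with respect to $D_1^{k+2}\phi_A$
is $e^{\mu x}$, and all its other first partial derivatives vanish for all
$x$. So on $\bar\phi$ the only nonzero component of $a=\E f$ is
\[
a_A=(-\lambda_1-\mu_1)^{k+2}e^{\mu x}.
\]
Define $g$ and $h$ in the same way from $(B,\nu)$ and $(C,\rho)$, and put
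$\sigma=\mu+\nu+\rho$. Then, on $\bar\phi$,
\[
w=\bigl[-(\lambda_1+\mu_1)(\lambda_1+\nu_1)(\lambda_1+\rho_1)\bigr]^{k+2}
e^{\sigma x}\tau,\qquad
\tau=\sum_{L,M,N}T^{LMN}_{ABC}\,\mu^L\nu^M\rho^N.
\]
Passing to $w^\circ$ replaces $\lambda_1$ by
$-\partial_1=-\partial/\partial x_1$, so
\[
w^\circ=e^{\sigma x}\bigl[(\nu_1+\rho_1+\partial_1)(\mu_1+\rho_1+\partial_1)
(\mu_1+\nu_1+\partial_1)\bigr]^{k+2}\tau.
\]
At $x=0$ this is a polynomial in $\mu,\nu,\rho$. Its homogeneous part of degree
$\ell+3(k+2)$ is $[(\nu_1+\rho_1)(\mu_1+\rho_1)(\mu_1+\nu_1)]^{k+2}$ times the
part of degree $\ell$ of $\tau|_{x=0}$. Both factors are nonzero, so
$w^\circ\ne0$ for some $\mu,\nu,\rho$. $\square$

\medskip
Theorem 4.1 is proved.

\medskip\noindent
{\it Remark 5.2.} We have treated functionals as classes, as in II. The theorem
is the same if they are compared by their values on the fixed domain $\Omega$,
as in I. Indeed, suppose that $\int_\Omega f^\circ d^nx=0$ for every smooth
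field. The zero field gives $f^\circ(0)=0$, so on a compactly supported field
$f^\circ$ is a compactly supported function $v(x)$. Translating the field
gives $\int_\Omega v(x+z)\,d^nx=0$ for all $z$, and so the Fourier transforms
satisfy $\tilde v(\kappa)\tilde\theta(-\kappa)=0$. Both are entire functions
and $\tilde\theta(0)\ne0$, whence $v=0$. Compactly supported fields realize
every finite jet, so $f^\circ=0$.

\section{Examples}

{\it Example 6.1}

For the second structure of the Korteweg--de Vries equation, the skew-adjoint
graded operator of Example 8.1 of II reads
\[
\hat I=D^3+\tfrac23uD+\tfrac13u_x+\lambda\bigl(\tfrac32D^2+\tfrac13u\bigr)
+\tfrac32\lambda^2D+\tfrac12\lambda^3.
\]
Since $\xi\wedge\xi=0$, only the term $N=1$ survives in (\ref{square}). With
$W=\xi\wedge D\xi\wedge D^2\xi$ we find
\[
[\Psi,\Psi]_{SN}=\frac23\int\xi\wedge D\xi\wedge\hat I\xi
=\frac23\int\bigl(D+\tfrac32\lambda\bigr)W=-\frac13\int DW.
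\]
This is, up to sign, the boundary obstruction found in II. For $f=u$,
$g=u^2/2$, $h=u^3/6$, Statement 3.2 turns $W$ into the Wronskian of $1$, $u$,
$u^2/2$, which is $u_x^3$. Thus
\[
\{\{F,G\},H\}+{\rm c.p.}=-\frac16\int_\Omega D(u_x^3)\,dx.
\]

\medskip\noindent
{\it Example 6.2}

Statement 5.1 does not extend to 1-vectors. Take one field, $n=2$ and
$q=\lambda_2D_1\phi-\lambda_1D_2\phi$. The 1-vector $\int q\xi$ has the nonzero
canonical density $D_2\phi\,D_1\xi-D_1\phi\,D_2\xi$. Its value $X_qF$ on every
differential is nevertheless zero, because
\[
X_qf=\lambda_2D_1f-\lambda_1D_2f=\nabla_1(\lambda_2f)-\nabla_2(\lambda_1f).
\]

\section{Conclusion}

Soloviev's graded calculus is the formal variational calculus over the ring
$\mathbb R[\lambda]$, with $-D-\lambda$ as the adjoint of $D$. Evolutionary
vector fields commute with $D+\lambda$, so the second variation remains
symmetric and the classical computation of the double bracket retains every
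boundary term. Together with Statement 5.1 this gives both directions of the
criterion for all graded operators.

\end{document}
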